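\documentclass[abstract=true,10pt]{scrartcl}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[left=2cm,right=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\de}{\mathrm{\,d}}
\DeclareMathOperator{\sgn}{sgn}

\title{Bounding the error of the simplifying assumption via pairwise comparison of conditional distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simplified vine models replace all conditional copulas of a three-dimensional copula $C$ by their average, which yields the partial vine copula $\psi(C)$. The uniform distance between $C$ and $\psi(C)$ is known to reach $3/16$, but its largest possible value is open. We show that the problem is equivalent to maximizing the expectation of an explicit function of two independent, identically distributed points in the unit square, and deduce that the error never exceeds $1/4$. If the two copulas in the first tree are stochastically monotone, as for most parametric families in use, we prove that the worst-case error lies between $0.1777$ and $0.18$. In particular, it is strictly below $3/16$. Where, in addition, the conditional marginal probabilities stay in $[1/4,3/4]$, the worst-case error of the implied bivariate margin is exactly $(10-\sqrt2)/49$, and every extremal model has infinitely many different conditional distributions. We do not determine the unrestricted constant, which remains in $[3/16,1/4]$.
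\end{abstract}

\section{Introduction}
Pair-copula constructions build a multivariate distribution from bivariate pieces, see \cite{ACFB}. For a random vector $(U_1,U_2,T)$ whose distribution function is a copula $C$, the construction reads
\begin{equation}\label{eq:C}
C(u,v,w)=\int_0^w A_t\big(F_t(u),G_t(v)\big)\de t .
\end{equation}
Here $F_t$ and $G_t$ are the conditional distribution functions of $U_1$ and $U_2$ given $T=t$, and $A_t$ is the conditional copula. Most applications work under the \emph{simplifying assumption} that $A_t$ does not depend on $t$, see, e.g., \cite{HAF,NC}. If the assumption fails, the natural substitute for $C$ is the \emph{partial vine copula} studied in \cite{SK},
\begin{equation}\label{eq:psi}
\psi(C)(u,v,w):=\int_0^w \bar A\big(F_t(u),G_t(v)\big)\de t,\qquad \bar A:=\int_0^1A_t\de t .
\end{equation}
The worst-case price of the assumption is therefore
\[
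\Delta:=\sup_C\, d_\infty\big(C,\psi(C)\big),
\]
where $d_\infty$ denotes the uniform metric.

The closest earlier work is due to Mroz, Fuchs and Trutschnig \cite{MFT}. They showed that simplified copulas are dense with respect to $d_\infty$ and that, nevertheless, $\Delta\ge 3/16$. The value of $\Delta$ is not determined there. We know of no published upper bound other than $1/2$, which follows from the Fr\'echet--Hoeffding bounds. This leaves two questions. How large can the error be? And can it still be large if $U_1$ and $U_2$ depend monotonically on $T$, as they do in most fitted models?

We answer the second question by locating the corresponding constant $\Delta_{\mathrm{mon}}$ to within $1.3$ per cent, and we answer the first one in part:
\[
\frac{91}{512}\le\Delta_{\mathrm{mon}}<\frac{9}{50}<\frac3{16}\le\Delta\le\frac14 .
\]
We also obtain exact constants at points where the conditional marginal probabilities are not too far from $1/2$. Our results fall short of deciding whether $\Delta=3/16$.

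Section \ref{sec:setting} writes the error as an average comparison of two independently drawn conditional distributions. This eliminates the conditional copulas from the problem and yields the lower bounds. Section \ref{sec:general} contains the bound for arbitrary copulas. In Section \ref{sec:mon} we turn the monotone problem into a concave quadratic one, from which both the nearly sharp and the exact constant follow.

Throughout, $\cC$ is the family of three-dimensional copulas for which $F_t$ and $G_t$ are continuous for almost every $t$. For these copulas $A_t$ is almost everywhere unique and $\psi(C)$ is well defined, and all suprema over copulas refer to this family. We write $M(a,b)=\min\{a,b\}$ and $W(a,b)=(a+b-1)_+$. A prime on a random element indicates an independent copy.

\section{General setting and motivating examples}\label{sec:setting}
To a point $z=(a,b)\in[0,1]^2$ we assign the coordinates
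\[
p=4(a+b-1),\qquad q=4(a-b),
\]
which lie in $[-4,4]$. For a second point $z'$ with coordinates $p',q'$ we set
\begin{align}
D(z,z')&:=\max\{|p-p'|,|q-q'|\}=4|a-a'|+4|b-b'|,\nonumber\\
\kappa(z,z')&:=\min\big\{D(z,z'),\;4-|q|-|p'|\big\}.\label{eq:kappa}
\end{align}
We use one known fact \cite[Theorem 3.2.3]{Nelsen}: for $z=(a,b)\in(0,1)^2$ the function
\[
L_z(x,y):=\max\big\{W(x,y),\;M(a,b)-(a-x)_+-(b-y)_+\big\}
\]
is a copula with $L_z(z)=M(z)$. The following lemma explains the role of $\kappa$. It matters that a single copula is extremal for all $z'$ simultaneously.

\begin{lemma}\label{lem:two}
Every bivariate copula $A$ satisfies
\[
A(z)-A(z')\le\frac{p-p'+\kappa(z,z')}{8}\qquad\text{for all }z,z'\in[0,1]^2 .
\]
For $z\in(0,1)^2$ and $A=L_z$, equality holds for every $z'$.
\end{lemma}
\begin{proof}
Copulas are nondecreasing and $1$-Lipschitz in each argument, and they lie between $W$ and $M$. Hence
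\[
A(z)-A(z')\le\min\big\{(a-a')_++(b-b')_+,\;M(z)-W(z')\big\},
\]
with equality for $A=L_z$. It remains to insert
\[
(a-a')_++(b-b')_+=\frac{p-p'+D(z,z')}8,\qquad M(z)=\frac{4+p-|q|}8,\qquad W(z')=\frac{p'+|p'|}8 .\qedhere
\]
\end{proof}

We call $C\in\cC$ \emph{stochastically monotone} if the conditional distribution functions can be chosen such that $t\mapsto F_t(u)$ and $t\mapsto G_t(v)$ are monotone for all $u$ and $v$, in either direction. This holds, for instance, if the copulas of $(U_1,T)$ and $(U_2,T)$ are Gaussian, Frank, Gumbel or positively dependent Clayton copulas, or rotations of these. No condition is placed on $A_t$. The supremum of $d_\infty(C,\psi(C))$ over this class is denoted by $\Delta_{\mathrm{mon}}$.

\begin{theorem}[Reduction to two random points]\label{thm:red}~
\begin{enumerate}[(i)]
\item Let $C\in\cC$ and $(u,v,w)\in[0,1]^3$, and let $z_0$ be a boundary point of $[0,1]^2$. Set $Z=(F_T(u),G_T(v))$ if $T\le w$, and $Z=z_0$ otherwise. Then
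\[
\big|C(u,v,w)-\psi(C)(u,v,w)\big|\le\tfrac18\,\E\kappa(Z,Z').
\]
\item Let $Z$ take at most countably many values, all in $(0,1)^2$, and put $(u_0,v_0)=\E Z$. Then there is some $C\in\cC$ for which $(F_T(u_0),G_T(v_0))$ is distributed as $Z$ and
\[
C(u_0,v_0,1)-\psi(C)(u_0,v_0,1)=\tfrac18\,\E\kappa(Z,Z').
\]
If $Z$ is concentrated on the diagonal $a=b$, then $C$ can be chosen stochastically monotone.
\end{enumerate}
Consequently $\Delta=\frac18\sup\E\kappa(Z,Z')$, where the supremum runs over all distributions on $[0,1]^2$.
\end{theorem}
\begin{proof}
(i): All copulas take the value $M(z_0)$ at $z_0$. Since $Z'$ is independent of $T$, equations \eqref{eq:C} and \eqref{eq:psi} give
\begin{align*}
\E A_T(Z)&=C(u,v,w)+(1-w)M(z_0),\\
\E A_T(Z')=\E\bar A(Z')&=\psi(C)(u,v,w)+(1-w)M(z_0).
\end{align*}
Therefore
\begin{equation}\label{eq:pair}
C(u,v,w)-\psi(C)(u,v,w)=\E\big[A_T(Z)-A_T(Z')\big].
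\end{equation}
We apply Lemma \ref{lem:two} once to $(Z,Z')$ and once to $(Z',Z)$. The term $p-p'$ has mean zero, and $\E\kappa(Z',Z)=\E\kappa(Z,Z')$, so the assertion follows.

(ii): Choose a measurable map $t\mapsto z_t=(a_t,b_t)\in(0,1)^2$ such that $z_T$ is distributed as $Z$. Let $F_t$ be the piecewise linear function through $(0,0)$, $(u_0,a_t)$, $(1,1)$, and let $G_t$ be the one through $(0,0)$, $(v_0,b_t)$, $(1,1)$. The function $\int_0^1F_t\de t$ is linear on $[0,u_0]$ and on $[u_0,1]$ and fixes $0$, $u_0$ and $1$, so it is the identity. The same holds for $G_t$. Hence \eqref{eq:C} with $A_t=L_{z_t}$ defines a copula in $\cC$. The claimed identity follows from \eqref{eq:pair} and the equality case of Lemma \ref{lem:two}. If $Z$ lives on the diagonal, we take $a_t=b_t$ nonincreasing in $t$. Then $F_t(u)$ and $G_t(v)$ are nonincreasing in $t$ for all $u$ and $v$.

The last statement holds because $\kappa$ is continuous and the finitely supported distributions on $(0,1)^2$ are weakly dense among the distributions on $[0,1]^2$.
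\end{proof}

Part (ii) turns every discrete distribution into a lower bound. The first example recovers the value found in \cite{MFT}, and the second shows that monotone models come close to it.

\begin{example}[Four points]\label{ex:four}
Let $Z$ be uniform on $(\frac14,\frac12)$, $(\frac12,\frac14)$, $(\frac34,\frac12)$ and $(\frac12,\frac34)$. These are the points with $|p|=|q|=1$. The function $\kappa$ equals $2$ for distinct points and $0$ for equal ones. Thus $\E\kappa(Z,Z')=3/2$ and $\Delta\ge3/16$.
\end{example}

\begin{example}[Eight points on the diagonal]\label{ex:eight}
On the diagonal we have $q=0$ and $\kappa(z,z')=h(p,p')$, where
\begin{equation}\label{eq:h}
h(x,y):=\min\{|x-y|,\;4-|y|\}.
\end{equation}
Let $p$ be uniform on $S=\{\pm1,\pm\frac54,\pm\frac32,\pm\frac52\}$. For $|y|=1,\frac54,\frac32,\frac52$ the sum $\sum_{x\in S}h(x,y)$ equals $12$, $12$, $\frac{47}4$ and $\frac{39}4$, respectively. Thus $\E\kappa(Z,Z')=91/64$ and $\Delta_{\mathrm{mon}}\ge91/512$.
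\end{example}

\section{A bound for arbitrary copulas}\label{sec:general}
By Theorem \ref{thm:red}, an upper bound follows whenever the symmetrization
\[
\bar\kappa(z,z'):=\tfrac12\big(\kappa(z,z')+\kappa(z',z)\big)
\]
is dominated by a constant minus a positive semidefinite kernel. The next lemma provides such a kernel. We put
\[
\alpha=4a-2,\qquad\beta=4b-2,\qquad m=\min\{|\alpha|,|\beta|\},
\]
so that $p=\alpha+\beta$ and $q=\alpha-\beta$.

\begin{lemma}\label{lem:kernel}
For all $z,z'\in[0,1]^2$,
\[
\bar\kappa(z,z')\le2-\tfrac12\big(\sgn(\alpha\alpha')+\sgn(\beta\beta')\big)\min\{m,m'\}.
\]
\end{lemma}
\begin{proof}
Choose $\sigma,\tau\in\{-1,1\}$ with $D:=D(z,z')=\sigma\alpha+\tau\beta-\sigma\alpha'-\tau\beta'$. We claim that
\begin{equation}\label{eq:xi}
\bar\kappa(z,z')\le2+\xi\qquad\text{for each }\xi\in\{\sigma\alpha,\ \tau\beta,\ -\sigma\alpha',\ -\tau\beta'\}.
\end{equation}
The function $\bar\kappa$ does not change if the two points or the two coordinates are exchanged. It is therefore enough to consider $\xi=-\tau\beta'$. In this case
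\[
D-2\xi=(\sigma\alpha+\tau\beta)+(-\sigma\alpha'+\tau\beta').
\]
The right-hand side is at most $|p|+|q'|$ if $\sigma=\tau$, and at most $|q|+|p'|$ otherwise. By \eqref{eq:kappa}, one of the numbers $\kappa(z,z')$ and $\kappa(z',z)$ is thus at most $4-D+2\xi$. The other is at most $D$, which proves \eqref{eq:xi}.

Taking the $\xi$ of smallest modulus gives $\bar\kappa\le2+\min\{m,m'\}$. This settles the case in which both $\alpha\alpha'$ and $\beta\beta'$ are negative. It also settles the case in which one of them vanishes, since then $\min\{m,m'\}=0$.

If $\alpha\alpha'>0$, then one of $\sigma\alpha$ and $-\sigma\alpha'$ is negative, and hence at most $-\min\{m,m'\}$. In this case \eqref{eq:xi} yields $\bar\kappa\le2-\min\{m,m'\}$, which implies the assertion. The same argument applies if $\beta\beta'>0$.
\end{proof}

This leads to the main result of the section.

\begin{theorem}[General error bound]\label{thm:gen}
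Let $C\in\cC$.
\begin{enumerate}[(i)]
\item We have $d_\infty(C,\psi(C))\le1/4$.
\item If $(u,v)$ satisfies $|F_t(u)-\frac12|+|G_t(v)-\frac12|\le\frac14$ for almost every $t$, then
\[
\big|C(u,v,1)-\psi(C)(u,v,1)\big|\le\tfrac3{16},
\]
and this constant is best possible.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Take $Z$ as in Theorem \ref{thm:red}(i). Since $\min\{m,m'\}=\int_0^\infty\1_{\{m>s\}}\1_{\{m'>s\}}\de s$, independence and Fubini's theorem give
\[
\E\big[\sgn(\alpha\alpha')\min\{m,m'\}\big]=\int_0^\infty\big(\E[\sgn(\alpha)\1_{\{m>s\}}]\big)^2\de s\ge0 .
\]
The same holds with $\beta$ in place of $\alpha$. Lemma \ref{lem:kernel} now shows that $\E\kappa(Z,Z')=\E\bar\kappa(Z,Z')\le2$.

(ii): For $w=1$ the assumption means that $|p|,|q|\le1$ almost surely. For $x,y\in[-1,1]$ we have $0\le1+xy\le2-|x-y|$. Hence
\[
\kappa(Z,Z')\le D(Z,Z')\le2-\tfrac12(1+pp')(1+qq').
\]
Moreover,
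\[
\E\big[(1+pp')(1+qq')\big]=1+(\E p)^2+(\E q)^2+(\E[pq])^2\ge1 .
\]
It follows that $\E\kappa(Z,Z')\le3/2$. The copula obtained from Example \ref{ex:four} satisfies the assumption and attains the bound.
\end{proof}

\section{Stochastically monotone copulas}\label{sec:mon}
\subsection{A concave quadratic problem}
Monotonicity reduces the problem from two dimensions to one.

\begin{proposition}\label{prop:mon}
Let $C$ be stochastically monotone and let $(u,v,w)\in[0,1]^3$. For a suitable $z_0$, one of the two coordinates $X\in\{p,q\}$ of the point $Z$ from Theorem \ref{thm:red}(i) satisfies
\[
\big|C(u,v,w)-\psi(C)(u,v,w)\big|\le\tfrac18\,\E h(X,X'),
\]
where $h$ is given by \eqref{eq:h}. Moreover, $\Delta_{\mathrm{mon}}=\frac18\sup\E h(X,X')$, the supremum being taken over all distributions on $[-4,4]$.
\end{proposition}
\begin{proof}
If $F_t(u)$ and $G_t(v)$ move in the same direction as $t$ grows, take $z_0=(0,0)$. Any two values of $Z$ then satisfy $(a-a')(b-b')\ge0$. Thus $D=|p-p'|$ and $\kappa(z,z')\le h(p,p')$.

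If they move in opposite directions, take $z_0=(0,1)$. Then $(a-a')(b-b')\le0$, so $D=|q-q'|$ and $\kappa(z,z')\le h(q',q)$.

In both cases Theorem \ref{thm:red}(i) gives the first assertion, and with it the upper bound for $\Delta_{\mathrm{mon}}$. The matching lower bound follows from Theorem \ref{thm:red}(ii), applied to finitely supported distributions on the diagonal, and from the continuity of $h$.
\end{proof}

For a random variable $X$ with values in $[-4,4]$ and for $s\in(0,4)$, let $S_\pm(s):=\PP(\pm X>s)$ and
\[
V_\pm(s):=\begin{cases}S_\pm(s)+S_\mp(4-2s),&0<s<2,\\[2pt] S_\pm(s)-S_\pm(2s-4),&2<s<4.\end{cases}
\]
The following lemma expresses $\E h(X,X')$ as a linear functional of the tails minus two squares, and derives a family of upper bounds from this identity.

\begin{lemma}[Sum of squares and dual bound]\label{lem:sos}
We have
\begin{equation}\label{eq:sos}
\E h(X,X')=\sum_\pm\Big(2\int_0^2S_\pm\de s-\int_0^4V_\pm^2\de s\Big).
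\end{equation}
For a bounded measurable function $R$ on $(0,4)$ define
\[
c_R(s):=2\cdot\1_{(0,2)}(s)-2R(s)-R\big(2-\tfrac s2\big)+R\big(2+\tfrac s2\big).
\]
Then
\begin{equation}\label{eq:dual}
\E h(X,X')\le2\int_0^4R^2\de s+\int_0^4c_R\,(S_++S_-)\de s ,
\end{equation}
with equality if and only if $V_+=V_-=R$ almost everywhere.
\end{lemma}
\begin{proof}
Since $|x-y|+|y|=\max\{|x|,|x-2y|\}$ and $|x|\le4$, we can write
\[
h(x,y)=|x-y|-(2y-x-4)_+-(x-2y-4)_+ .
\]
For the first term we have $\E|X-X'|=\sum_\pm2\int_0^4S_\pm(1-S_\pm)\de s$. For the second we use $(2y-x-4)_+=2\int_0^4\1_{\{y>s\}}\1_{\{x<2s-4\}}\de s$ and obtain
\[
\E(2X'-X-4)_+=2\int_0^2S_+(s)S_-(4-2s)\de s+2\int_2^4S_+(s)\big(1-S_+(2s-4)\big)\de s .
\]
The third term is handled in the same way, with the signs exchanged. Altogether,
\begin{align*}
\E h(X,X')=\sum_\pm\Big(&2\int_0^2S_\pm\de s-2\int_0^4S_\pm^2\de s\\
&-2\int_0^2S_\pm(s)S_\mp(4-2s)\de s+2\int_2^4S_\pm(s)S_\pm(2s-4)\de s\Big).
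\end{align*}
Expanding $V_\pm^2$ shows that this is \eqref{eq:sos}, because
\[
\int_0^2S_\mp(4-2s)^2\de s=\frac12\int_0^4S_\mp^2\de s,\qquad\int_2^4S_\pm(2s-4)^2\de s=\frac12\int_0^4S_\pm^2\de s .
\]
The same two substitutions yield
\[
\sum_\pm2\int_0^4RV_\pm\de s=\int_0^4\Big(2R(s)+R\big(2-\tfrac s2\big)-R\big(2+\tfrac s2\big)\Big)\big(S_+(s)+S_-(s)\big)\de s .
\]
Inserting $-V_\pm^2=R^2-2RV_\pm-(V_\pm-R)^2$ into \eqref{eq:sos} now proves \eqref{eq:dual} together with its equality case.
\end{proof}

\subsection{The worst-case error}
Every $R$ with $c_R\le0$ gives a bound for $\Delta_{\mathrm{mon}}$. A step function is enough to come close to Example \ref{ex:eight}.

\begin{theorem}[Error bound under stochastic monotonicity]\label{thm:mon}
Every stochastically monotone $C\in\cC$ satisfies $d_\infty(C,\psi(C))\le0.179925$. In particular,
\[
0.1777<\frac{91}{512}\le\Delta_{\mathrm{mon}}<\frac9{50}.
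\]
\end{theorem}
\begin{proof}
The lower bound is Example \ref{ex:eight}. For the upper bound define $R$ by the second column of the following table. The other columns are determined by it.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|rrr|r}
s&R(s)&R(2-\frac s2)&R(2+\frac s2)&c_R(s)\\\hline
(0,\,1)&0.52&0.63&-0.33&0\\
(1,\,1.5)&0.58&0.58&-0.26&0\\
(1.5,\,2)&0.63&0.58&-0.16&0\\
(2,\,2.5)&-0.33&0.52&-0.14&0\\
(2.5,\,2.75)&-0.26&0.52&0&0\\
(2.75,\,3)&-0.16&0.52&0&-0.20\\
(3,\,3.25)&-0.14&0.52&0&-0.24\\
(3.25,\,4)&0&0.52&0&-0.52
\end{array}
\]
Thus $c_R\le0$ almost everywhere. Furthermore,
\[
\int_0^4R^2\de s=0.52^2+\frac{0.58^2+0.63^2+0.33^2}2+\frac{0.26^2+0.16^2+0.14^2}4=0.7197 .
\]
Inequality \eqref{eq:dual} gives $\E h(X,X')\le1.4394$ for every $X$ with values in $[-4,4]$, and Proposition \ref{prop:mon} completes the proof.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item Stochastic monotonicity strictly lowers the worst-case error, since $\Delta_{\mathrm{mon}}<3/16\le\Delta$. The protection it offers is limited, however: by Theorem \ref{thm:gen} we have $\Delta_{\mathrm{mon}}/\Delta\ge91/128>0.71$.
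\item In Example \ref{ex:eight} the error occurs at $(\frac12,\frac12,1)$. Blomqvist's beta of $(U_1,U_2)$ equals $4C(\frac12,\frac12,1)-1$. The simplifying assumption can therefore change this coefficient by more than $0.71$ even in a stochastically monotone model. By Theorem \ref{thm:mon}, the change in such a model is always less than $0.72$.
\end{enumerate}
\end{remark}

\subsection{An exact constant}
If $|X|\le2$, the quadratic problem \eqref{eq:sos} can be solved in closed form.

\begin{theorem}[Sharp bound for central conditional probabilities]\label{thm:exact}
Let $C\in\cC$ be stochastically monotone, and suppose that $F_t(u),G_t(v)\in[\frac14,\frac34]$ for almost every $t$. Then
\[
\big|C(u,v,1)-\psi(C)(u,v,1)\big|\le\frac{10-\sqrt2}{49}=0.1752\ldots
\]
The bound is attained. Whenever it is attained, the distribution of $(F_T(u),G_T(v))$ has infinite support.
\end{theorem}
\begin{proof}
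By assumption, the variable $X$ from Proposition \ref{prop:mon} satisfies $|X|\le2$. We first construct a candidate for the maximizer of $\E h(X,X')$ under this constraint.

Let $I_0=(0,1)$ and $I_{n+1}=\{2-s/2:s\in I_n\}$. The map $s\mapsto2-s/2$ reverses the order and has the fixed point $4/3$. Since $I_1=(\frac32,2)$ and $I_2=(1,\frac54)$, the intervals are arranged as
\[
I_0<I_2<I_4<\dots<\tfrac43<\dots<I_5<I_3<I_1 .
\]
The interval $I_n$ has length $2^{-n}$, so these intervals cover $(0,2)$ up to a null set. Put
\[
r=\sqrt2-2\in(-1,0),\qquad s_n=\tfrac27\big(1-r^{n+1}\big)\quad(n\ge-1).
\]
Then $s_{-1}=0$, and the identity $r^2+4r+2=0$ implies
\begin{equation}\label{eq:rec}
2s_{n-1}+4s_n+s_{n+1}=2\qquad(n\ge0).
\end{equation}
Moreover, $\frac12>s_0>s_2>\dots>\frac27>\dots>s_3>s_1>0$. Hence there is a symmetric random variable $X^*$ whose two tails are both given almost everywhere by
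\[
S^*=s_n\ \text{ on }I_n,\qquad S^*=0\ \text{ on }(2,4).
\]
Its distribution is discrete, is concentrated on $[-2,2]$ and has infinitely many atoms.

Next we show that $X^*$ is optimal. Let $R$ be the function $V_+=V_-$ associated with $X^*$. For almost every $s\in(0,2)$,
\[
R(s)=S^*(s)+S^*(4-2s),\qquad R\big(2-\tfrac s2\big)=S^*\big(2-\tfrac s2\big)+S^*(s),\qquad R\big(2+\tfrac s2\big)=-S^*(s).
\]
For $s\in I_n$ we have $S^*(4-2s)=s_{n-1}$ and $S^*(2-\frac s2)=s_{n+1}$. So \eqref{eq:rec} shows that $c_R=0$ almost everywhere on $(0,2)$. If $|X|\le2$, the tails of $X$ vanish on $(2,4)$, and Lemma \ref{lem:sos} gives
\begin{equation}\label{eq:opt}
\E h(X,X')\le\lambda:=2\int_0^4R^2\de s ,
\end{equation}
with equality for $X^*$. Conversely, equality forces $V_\pm=R$ almost everywhere. Since $V_\pm(2+\frac s2)=-S_\pm(s)$, this means that $X$ is distributed as $X^*$.

To compute $\lambda$, apply \eqref{eq:sos} to $X^*$. This gives $\lambda=4\int_0^2S^*\de s-\lambda$, and therefore
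\[
\lambda=2\sum_{n\ge0}2^{-n}s_n=\frac47\Big(2-\frac{2r}{2-r}\Big)=\frac{80-8\sqrt2}{49}.
\]
The asserted bound follows from \eqref{eq:opt} and Proposition \ref{prop:mon}. It is attained by the copula that Theorem \ref{thm:red}(ii) associates with $Z=(\frac12+\frac{X^*}8,\frac12+\frac{X^*}8)$. Finally, in any case of equality a linear function of $(F_T(u),G_T(v))$ is distributed as $X^*$ up to an additive constant, so the support of this vector is infinite.
\end{proof}

\begin{remark}
By Theorem \ref{thm:red}, the identity $\Delta=3/16$ is equivalent to the inequality $\E\kappa(Z,Z')\le3/2$ for all distributions on the unit square. The proofs above establish this inequality for distributions supported in $\{|p|\le1,\,|q|\le1\}$ and for distributions supported on a nondecreasing or nonincreasing curve. We expect it to hold in general, but in that generality we have proved it only with $2$ in place of $3/2$.
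\end{remark}

\end{document}
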